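\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CK}{C_{\mathrm{Kh}}}
\newcommand{\HK}{H_{\mathrm{Kh}}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Doubly exponential torsion in Khovanov cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $O(\log m+\log k)$ crossings suffice for a link to have torsion of order $m^k$ in its Khovanov cohomology. The largest order of torsion is therefore doubly exponential in the number of crossings, at every prime, and this rate of growth is optimal.
\end{abstract}

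\maketitle

\section{Introduction}

The Khovanov cohomology \cite{Kho00} of a link is a finitely generated bigraded abelian group, and the Jones polynomial sees nothing of its torsion. Elements of order $2$ are common: Shumakovitch \cite{Shu} conjectured, and Cheng \cite{Che} recently proved, that they occur for every non-trivial knot. Other orders are hard to find in the knot tables. Odd torsion was found with Bar-Natan's algorithm \cite{BN07}, and computer searches later produced elements of order $2^{23}$ \cite{MPSWY} and of order $81$ \cite{Muk}.

Mukherjee and Sch\"utz \cite{MS} proved that the order of torsion is unbounded. For $p\in\{3,5,7\}$ they obtain direct summands $\Z/p^l\Z$ for all $l\leq k$ from a connected sum of $k+1$ links, so that the number of crossings is linear in $k$. Liu and Liu have realized all powers of $2$ by knots of braid index four, see \cite[\S1]{Keg}. Finally, Kegel \cite{Keg} showed that every finite abelian group occurs. His link with a summand $\Z/m\Z$, for $m$ odd, has about $4m^2$ crossings.

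This settles which orders occur, and leaves the question of how large they can be for a link of a given size. In the examples just mentioned, the torsion which is exhibited has order at most exponential in the number of crossings. The size of the cochain complex, on the other hand, only gives a doubly exponential upper bound. We show that the upper bound is the truth.

Logarithms are to the base $2$, and a link \em has at most $n$ crossings \em if one of its diagrams does.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. For all integers $m\geq 2$ and $k\geq 1$ there exists a link with at most $c\log(mk)$ crossings whose Khovanov cohomology contains
\[
\Z/m\Z\oplus \Z/m^2\Z\oplus\cdots\oplus \Z/m^k\Z
\]
as a subgroup in a single bidegree. If $m$ is odd, it contains this group as a direct summand.
\end{theorem}

To see that this cannot be improved, consider all links with at most $n$ crossings. Let $e_p(n)$ be the largest $k$ such that one of them has an element of order $p^k$ in its Khovanov cohomology, and let $\pi(n)$ be the number of primes $p$ with $e_p(n)>0$.

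\begin{theorem}\label{thm:sharp}
There are positive constants $c_0,c_1,c_2$ such that for every prime $p$ and every $n\geq c_0\log p$ we have
\[
2^{c_1n}\leq e_p(n)\leq 2^{c_2n}\qquad\mbox{and}\qquad 2^{c_1n}\leq \pi(n)\leq 2^{c_2n}.
\]
\end{theorem}

So for a prime $m$, the term $\log k$ in Theorem \ref{thm:main} is always necessary, and the term $\log m$ is necessary for almost all $m$.

There is nothing special about powers. We deduce Theorem \ref{thm:main} from the following result, which says that a bounded number of additional crossings can apply a polynomial to the order of the torsion.

\begin{theorem}\label{thm:iterate}
Let $\mathcal{S}$ be a finite set of maps $\Z^r\to\Z^r$ given by polynomials with integer coefficients. There is a constant $c$, depending only on $\mathcal{S}$, with the following property. Let $n\geq1$ and let $\mathcal{S}_1,\ldots,\mathcal{S}_n$ be non-empty subsets of $\mathcal{S}$. For $w=(P_1,\ldots,P_n)\in \mathcal{S}_1\times\cdots\times\mathcal{S}_n$ let $m_w$ be the first coordinate of $P_n\circ\cdots\circ P_1(0)$, and put
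\[
G=\bigoplus_{w\,:\,m_w\neq 0}\Z/m_w\Z .
\]
Then there exist a link $L$ with at most $cn$ crossings and a bidegree $(i,j)$ such that $G$ embeds in $\HK^{i,j}(L)$, and the odd part of $G$ is isomorphic to a direct summand of $\HK^{i,j}(L)$.
\end{theorem}

For instance, the maps $x\mapsto 2x$ and $x\mapsto 2x+1$ give a single link with $O(n)$ crossings which has torsion of every order less than $2^n$. The maps $x\mapsto 1$, $x\mapsto x^2$, $x\mapsto 2x^2$ and $x\mapsto x-1$ give a summand $\Z/(2^k-1)\Z$ with $O(\log k)$ crossings. Thirty such steps reach the Mersenne prime $2^{136279841}-1$, which has more than $41$ million digits.

As in \cite{MS}, we tensor the cochain complexes of small links over the rings generated by their basepoints, and isolate a part which we can calculate. The small link which matters for us is the torus link $T(4,4)$. In its cohomology the four basepoint maps satisfy a linear relation \cite{MN}, and Kegel \cite{Keg} used this relation, together with vanishing results of Ren \cite{Ren}, to produce torsion in a full twist. We rely on the same facts. The new step is to show that many copies of the relation can be imposed at once, along an arbitrary graph, without creating further relations. This lets us find a prescribed commutative ring inside Khovanov cohomology (Theorem \ref{thm:rings}). It then remains to write down rings which perform repeated squaring. That squaring leads to doubly exponential behaviour in commutative algebra is familiar from the work of Mayr and Meyer \cite{MM}.

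Our links have many components, and we do not obtain the corresponding results for knots. We also do not determine the size of the largest \em prime \em which can occur. Both questions are discussed at the end of Section \ref{sec:torus}.

\section{Torsion in a tensor product}\label{sec:algebra}

This section is purely algebraic. Fix $r\geq 1$ and the index set $I=\{a,b,0,1,\ldots,r\}$. A \em configuration \em is an abelian group $M$ together with subgroups $M_\iota$ for $\iota\in I$. For $x=(x_1,\ldots,x_r)\in\Z^r$ let $E(x)$ be the configuration which is free abelian on two elements $a$ and $b$, with subgroups
\[
M_a=\langle a\rangle,\qquad M_b=\langle b\rangle,\qquad M_0=\langle a-b\rangle,\qquad M_j=\langle a-x_jb\rangle\quad (1\leq j\leq r).
\]

A \em stage \em $F$ is a finitely generated free abelian group $V$ together with subgroups $W_\iota$ and $U_\iota$ for $\iota\in I$. It turns a configuration $M$ into the configuration
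\[
F(M)=(M\otimes V)\Big/\sum_{\iota\in I}M_\iota\otimes W_\iota ,
\]
in which $F(M)_\iota$ is the image of $M\otimes U_\iota$. Here $M_\iota\otimes W_\iota$ stands for its image in $M\otimes V$. Notice that $F(M)$ is additive in both $F$ and $M$.

\begin{lemma}\label{lem:stage}
For every polynomial map $P\colon \Z^r\to\Z^r$ with integer coefficients there is a stage $F_P$ such that $F_P(E(x))\cong E(P(x))$ for all $x\in\Z^r$.
\end{lemma}

\begin{proof}
Choose a finite set $\mathcal{M}$ of monomials which is closed under taking divisors, and which contains $1$ and all monomials occurring in $P$. Write the $j$-th coordinate of $P$ as $\sum_\mu p_{j\mu}\mu$. For each $\mu\neq1$ in $\mathcal{M}$ choose a factorization $\mu=x_{j(\mu)}\mu'$.

Let $V$ have a basis consisting of an element $t$, elements $y_\mu$ for $\mu\in\mathcal{M}$, and elements $z_\mu$ for $\mu\neq 1$. For $1\leq j\leq r$ we set
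\begin{align*}
W_a&=\langle z_\mu-y_\mu : \mu\neq1\rangle, & W_0&=\langle t,\ y_\mu : \mu\in\mathcal{M}\rangle,\\
W_b&=\langle z_\mu-y_{\mu'} : \mu\neq 1\rangle, & W_j&=\langle z_\mu : j(\mu)=j\rangle .
\end{align*}
Omitting tensor signs, the relations in $F_P(E(x))$ are $at=bt$ and $ay_1=by_1$, and for each $\mu\neq1$
\[
bz_\mu=by_{\mu'},\qquad az_\mu=x_{j(\mu)}\,bz_\mu,\qquad ay_\mu=az_\mu,\qquad by_\mu=ay_\mu .
\]
If we read these from left to right and in order of increasing degree of $\mu$, each relation expresses one new generator as a multiple of an earlier one. So the group is free abelian on $a'=bt$ and $b'=by_1$, and we have $at=a'$ and $ay_\mu=by_\mu=\mu(x)\,b'$. Now put
\[
U_a=\langle t\rangle,\qquad U_b=\langle y_1\rangle,\qquad U_0=\langle t-y_1\rangle,\qquad U_j=\Big\langle t-\sum_\mu p_{j\mu}y_\mu\Big\rangle .
\]
The corresponding subgroups of $F_P(E(x))$ are generated by $a'$, $b'$, $a'-b'$ and $a'-P(x)_j\,b'$.
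\end{proof}

We need to express this construction in terms of the relations which links can provide. A \em triangle system \em consists of finitely many variables $Y_1,\ldots,Y_N$ and a finite list of triples $(Z_1,Z_2,Z_3)$, where each $Z_i$ is a variable or the negative of a variable. A variable may occur more than once in a triple. The \em ring \em of the system is the quotient $R$ of $\Z[Y_1,\ldots,Y_N]$ by the squares of the variables, and by
\[
Z_1+Z_2+Z_3\qquad\mbox{and}\qquad Z_1Z_2
\]
for every triple. We write $R_d$ for its homogeneous part of degree $d$.

The \em graph \em of the system has a vertex for each variable and for each triple, and three edges from each triple to the variables in it. The \em size \em of the system is the number of triples plus the minimal number of crossing points in a drawing of this graph in the plane.

\begin{lemma}\label{lem:system}
With the notation of Theorem \ref{thm:iterate}, there is a triangle system of size at most $c'n$, with $c'$ depending only on $\mathcal{S}$, whose ring $R$ has $\bigoplus_w\Z/m_w\Z$ as a direct summand of $R_{n+2}$.
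\end{lemma}

\begin{proof}
For $1\leq i\leq n$ let $F_i=\bigoplus_{P\in\mathcal{S}_i}F_P$, with underlying group $V_i$ and subgroups $W^i_\iota$ and $U^i_\iota$. Let $V_0=E(0)$, with its subgroups denoted by $U^0_\iota$. Let $F_{n+1}$ be the stage with $V_{n+1}=W^{n+1}_a=W^{n+1}_1=\Z$ and all other subgroups zero. It sends $E(x)$ to the group $\Z/x_1\Z$. By Lemma \ref{lem:stage} and additivity,
\[
F_{n+1}F_n\cdots F_1(E(0))\cong\bigoplus_w\Z/m_w\Z .
\]
By right exactness of the tensor product, the left hand side is also
\begin{equation}\label{eq:chain}
(V_0\otimes\cdots\otimes V_{n+1})\Big/\sum_{i=0}^n\sum_{\iota\in I}V_0\otimes\cdots\otimes U^i_\iota\otimes W^{i+1}_\iota\otimes\cdots\otimes V_{n+1}.
\end{equation}
Only finitely many stages can occur for a given $\mathcal{S}$. For each of them fix a basis of the underlying group, and finitely many non-zero generators for each subgroup.

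We now build the triangle system. Start with one variable for each basis element of each $V_i$. If $Y$ and $Y'$ are variables representing vectors in $V_i$, we can introduce a new variable $Y''$ and the triple $(Y,\pm Y',-Y'')$, so that $Y''$ represents their sum or difference. By adding or subtracting one basis element at a time, we obtain variables which represent, up to sign, all chosen generators of the $U^i_\iota$ and $W^i_\iota$. Finally, whenever $\ell$ is a chosen generator of $U^i_\iota$ and $\ell'$ is a chosen generator of $W^{i+1}_\iota$, we introduce a new variable $Y''$ and the triple $(Y,Y',-Y'')$, where $Y$ represents $\pm\ell$ and $Y'$ represents $\pm\ell'$.

The linear relations eliminate all variables except the initial ones. Therefore $R$ is the quotient of the symmetric algebra on $V_0\oplus\cdots\oplus V_{n+1}$ by certain elements of the groups $\mathrm{Sym}^2V_i$, and by the products $\ell\ell'$. The relations $(\ell\pm\ell')^2=0$ coming from the variables in the last step are redundant, as $\ell^2$, $\ell'^2$ and $\ell\ell'$ already vanish. Hence $R$ is graded by $\Z^{n+2}$, with one coordinate for each $V_i$. The relations in $\mathrm{Sym}^2V_i$ do not affect the part of degree $(1,\ldots,1)$, so this part is the group (\ref{eq:chain}).

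The vertices of the graph fall into $n+2$ groups of bounded size, one for each $V_i$, and edges only join vertices in the same group or in consecutive groups. Draw the $i$-th group in the $i$-th of a row of vertical strips. Then each edge needs to cross only a bounded number of other edges, and the size is $O(n)$.
\end{proof}

\section{Khovanov cohomology of a banded link}\label{sec:bands}

Let $\CK^\ast(D)$ be the Khovanov cochain complex of a link diagram $D$ over $\Z$, and let $A=\Z[X]/\langle X^2\rangle$. A basepoint on $D$ gives a cochain map $X$ of bidegree $(0,-2)$ with $X^2=0$, see \cite{Kho03}. The maps for different basepoints commute, so with $s$ basepoints $\CK^\ast(D)$ is a complex of graded modules over
\[
\Lambda_s=\Z[X_1,\ldots,X_s]/\langle X_1^2,\ldots,X_s^2\rangle .
\]
Basepoints on the same component induce the same map on cohomology, up to sign.

We recall the cochain complex of a twisted band in Bar-Natan's category of dotted cobordisms \cite{BN05,BN07}. Let $\mathbf{I}$ be the tangle formed by the two sides of an untwisted band, and let $\mathbf{E}$ be the tangle obtained by cutting the band, consisting of a cap and a cup. Write $X$ and $X'$ for a dot on the cap and on the cup. If we give the band $\tau\geq2$ half twists of the appropriate handedness, its complex is, up to a shift, chain homotopy equivalent to
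\begin{equation}\label{eq:twist}
\mathbf{I}\longrightarrow \mathbf{E}\xrightarrow{\,X-X'\,}\mathbf{E}\xrightarrow{\,X+X'\,}\mathbf{E}\longrightarrow\cdots\xrightarrow{\,X-\varepsilon X'\,}\mathbf{E},\qquad \varepsilon=(-1)^\tau,
\end{equation}
with $\tau$ copies of $\mathbf{E}$, see \cite[\S6.2]{Kho00} and \cite[\S3]{MS}. We suppress the quantum shifts. We place the last $\mathbf{E}$ in homological degree $0$, so that $\mathbf{I}$ is in degree $-\tau$. The copies of $\mathbf{E}$ form the end of the complex
\[
B_\varepsilon=\big(\cdots\longrightarrow A\otimes A\xrightarrow{\,X+\varepsilon X'\,}A\otimes A\xrightarrow{\,X-\varepsilon X'\,}A\otimes A\big),
\]
which is a free resolution of $A\otimes A/\langle X-\varepsilon X'\rangle$. The use of twists as truncated resolutions goes back to \cite{Prz,Roz}.

A \em block \em consists of the following data.
\begin{enumerate}
\item An oriented link diagram $D$ in a disc, with $s$ basepoints. These are joined to the boundary of the disc by disjoint arcs which otherwise miss $D$.
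\item A class $u\in\HK^{0,q}(D)$ for some $q$, and homogeneous ideals $J\subset J'\subset\Lambda_s$ with $Ju=0$.
\item A morphism $\varphi\colon\CK^\ast(D)\to\Lambda_s/J'\{q\}$ in the derived category of graded $\Lambda_s$-modules, with the target in homological degree $0$, such that $\varphi_\ast(u)=\omega\cdot1$ for a positive integer $\omega$.
\end{enumerate}
We call $\omega$ the \em weight \em of the block.

\begin{example}\label{ex:unlink}
Let $D$ be a diagram of an unlink with at least one basepoint on each component. Its cohomology is concentrated in homological degree $0$, so $\CK^\ast(D)$ is isomorphic to its cohomology in the derived category. This cohomology is generated by its class $u$ of highest quantum degree. The annihilator $J$ of $u$ is generated by one element $X_i\pm X_j$ for each pair of basepoints on the same component. With $J'=J$ we get a block of weight $1$.

We use two such blocks. The first is a circle with two basepoints. The second consists of two long ellipses in the shape of a plus sign, one lying over the other, with a basepoint at each of the four tips. Here $J$ identifies opposite basepoints up to sign.
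\end{example}

Now let $\Gamma$ be a finite bipartite graph embedded in the plane. We call the vertices of one kind \em wires\em. To each vertex $t$ of the other kind we assign a block $(D_t,u_t,J_t,J'_t,\varphi_t)$ of weight $\omega_t$, whose basepoints correspond to the edges at $t$ in their cyclic order. To each edge $e$ we assign a sign $\varepsilon_e$.

From this we form a link $L_\Gamma$, with an arbitrary orientation. Put the diagram $D_t$ at the vertex $t$, and a small circle at each wire. Along each edge $e$, from a block $t$ to a wire, join the basepoint to the circle by a band as in (\ref{eq:twist}). Its number of half twists $\tau_e$ is $n_t+2$ or $n_t+3$, where $n_t$ is the number of crossings of $D_t$, and is chosen so that $(-1)^{\tau_e}=\varepsilon_e$. We let $X_e$ be the dot on the side of the block, and $X'_e$ the dot on the side of the wire.

Let $\Lambda$ be the ring with one generator $Y_v$ of square zero for each wire $v$. Substitute $\varepsilon_eY_v$ for $X_e$ whenever the edge $e$ ends at $v$. The images of all the $J_t$ then generate an ideal $\mathcal{J}\subset\Lambda$, and the images of all the $J_t'$ generate an ideal $\mathcal{J}'\supset\mathcal{J}$.

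\begin{lemma}\label{lem:glue}
There exist a bidegree $(i,j)$ and, for all $d$, homomorphisms
\[
(\Lambda/\mathcal{J})_d\xrightarrow{\ \alpha\ }\HK^{i,j-2d}(L_\Gamma)\xrightarrow{\ \beta\ }(\Lambda/\mathcal{J}')_d
\]
whose composition is $\prod_t\omega_t$ times the natural projection.
\end{lemma}

\begin{proof}
Replace the complex of every band by (\ref{eq:twist}). Homotopy equivalences of tangle complexes are compatible with planar composition \cite{BN05}, so this gives a complex $C^\ast$ which is chain homotopy equivalent to $\CK^\ast(L_\Gamma)$ up to a shift in bidegree.

Each band meets exactly one block. Let $k_t$ be the homological degree coming from the crossings of $D_t$, normalized as in $\CK^\ast(D_t)$, plus the degrees in (\ref{eq:twist}) of the bands at $t$. Then $C^\ast$ is the total complex of a multicomplex graded by the tuples $(k_t)$, in which the $t$-th differential raises $k_t$ by one.

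We first define $\alpha$. The terms in which every band is in its last position form a subcomplex
\[
C'=\bigotimes_t\CK^\ast(D_t)\otimes\Lambda .
\]
Choose cocycles representing the $u_t$, and denote their tensor product by $u$. Let $\alpha(f)$ be the class of $u\otimes f$ in the cohomology of $C^\ast$.

Let $z$ be a cocycle in $C'$, and let $e$ be an edge ending at $v$. The copy of $z$ in which the band $e$ is in its second to last position has coboundary $\pm(X_e-\varepsilon_eY_v)z$. So $X_ez$ and $\varepsilon_eY_vz$ are cohomologous in $C^\ast$. By applying this repeatedly we see the following. If $g\in J_t$ has image $\bar g\in\Lambda$, and $f\in\Lambda$, then $u\otimes\bar gf$ is cohomologous to $gu\otimes f$. The latter is a coboundary in $C'$, since $gu_t=0$. Hence $\alpha$ vanishes on $\mathcal{J}$.

To define $\beta$, fix a block $t$. Let $\Lambda_t$ be the ring generated by the $X_e$ for the edges at $t$, and $\Lambda_t'$ the ring generated by the $X'_e$. Consider
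\[
P_t^\ast=\CK^\ast(D_t)\otimes_{\Lambda_t}\bigotimes_{e\ \mathrm{at}\ t}B_{\varepsilon_e}.
\]
This is a complex of free $\Lambda'_t$-modules, because $\CK^\ast(D_t)$ is free over $\Z$, and it is bounded above. The augmentation $\bigotimes_e B_{\varepsilon_e}\to\Lambda_t$ is a quasi-isomorphism between bounded above complexes of free $\Lambda_t$-modules, hence a homotopy equivalence over $\Lambda_t$. It follows that $P_t^\ast\to\CK^\ast(D_t)$ is a quasi-isomorphism, where $X'_e$ acts on the target as $\varepsilon_eX_e$.

Thus $P^\ast_t$ is a free resolution, and $\varphi_t$ is represented by a graded $\Lambda_t'$-linear map
\[
\varphi_t\colon P_t^0\longrightarrow\Lambda_t/J_t'
\]
which vanishes on the coboundary of $P_t^{-1}$. It sends the cocycle $u_t\otimes1$ to $\omega_t$.

The complex $\CK^\ast(D_t)$ lies in homological degrees at most $n_t$. So any term of $C^\ast$ in which a band $e$ at $t$ is in the position $\mathbf{I}$ has $k_t\leq n_t-\tau_e\leq-2$. For the same reason, the terms of $B_{\varepsilon_e}$ which are missing from (\ref{eq:twist}) only contribute to $P^\ast_t$ in degrees at most $-2$. When all bands are cut, the cups on the side of the wires close up to one circle for each wire. Therefore, in the range where all $k_t\geq-1$, the multicomplex agrees with
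\[
\Big(\bigotimes_tP_t^{k_t}\Big)\otimes_{\bigotimes_t\Lambda'_t}\Lambda ,
\]
where $X'_e$ acts on $\Lambda$ as the variable of the wire at the end of $e$.

Define $\beta\colon C^\ast\to\Lambda/\mathcal{J}'$ to be $(\bigotimes_t\varphi_t)\otimes1$ in multidegree $(0,\ldots,0)$, and zero in all other multidegrees. The differentials arriving in multidegree $(0,\ldots,0)$ start in the multidegrees with one entry $-1$ and all other entries $0$. These lie in the above range, so $\beta$ vanishes on coboundaries and descends to cohomology. Finally $\beta(u\otimes f)=\prod_t\omega_t\cdot f$. Both maps respect the gradings up to a fixed shift.
\end{proof}

\section{The Khovanov cochain complex for $T(4,4)$}\label{sec:torus}

Let $K$ be the closure of the braid $(\sigma_1\sigma_2\sigma_3)^{-4}$, with its four strands oriented alternatingly up and down. Fix a diagram of $K$ with one basepoint on each component. After some Reidemeister II moves we can assume that the basepoints are as required for a block. We abbreviate $H^{h,q}=\HK^{h,q}(K)$. The quantum degree $q$ is even, since $K$ has four components.

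We need the following facts. Part (1) is due to Manolescu and Neithalath \cite[Thm.6.3, Prop.6.4]{MN}, part (2) follows from Ren \cite[Thm.2.1, Cor.2.2]{Ren}, and part (3) is due to Kegel. In the form given here, they are the case $a=2$, $b=0$ of \cite[Lem.2.5, Lem.2.6, Lem.3.6]{Keg}.

\begin{lemma}\label{lem:facts}
The Khovanov cohomology of $K$ has the following properties.
\begin{enumerate}
\item $H^{0,q}=0$ for $q>4$, and $H^{0,4}\cong\Z$, generated by a class $u$. The group $H^{0,2}$ is generated by $X_1u,\ldots,X_4u$, subject to the single relation $\lambda u=0$, where $\lambda=\pm X_1\pm X_2\pm X_3\pm X_4$ for a suitable choice of signs.
\item Let $h\geq1$. Then $H^{h,q}=0$ for $q\geq2h+4$, except for $H^{2,8}\cong\Z$, generated by a class $v$. The group $H^{h,2h+2}$ is free abelian.
\item The classes $X_1v,\ldots,X_4v$ are linearly independent in $H^{2,6}$, and the torsion subgroup of $H^{2,6}/\langle X_1v,\ldots,X_4v\rangle$ has order at most $2$.
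\end{enumerate}
\end{lemma}

Let $\mm\subset\Lambda_4$ be the ideal generated by $X_1,\ldots,X_4$.

\begin{lemma}\label{lem:block}
The link $K$ with the class $u$ and the ideals $J=\langle\lambda\rangle$ and $J'=\langle\lambda\rangle+\mm^2$ is part of a block of weight $2$.
\end{lemma}

\begin{proof}
Write $H^h=\bigoplus_qH^{h,q}$ and $N=\Lambda_4/J'\{4\}$. By Lemma \ref{lem:facts}(1), $N$ is the quotient of $H^0$ by its submodule in quantum degrees at most $0$. We need to extend twice the projection $H^0\to N$ to a morphism $\CK^\ast(K)\to N$ in the derived category.

We may first map $\CK^\ast(K)$ to its canonical truncation $C^\ast$ in non-negative degrees. We then extend successively over the truncations $\tau_{\leq h}C^\ast$, starting from $\tau_{\leq0}C^\ast=H^0$. By the exact triangle relating $\tau_{\leq h-1}C^\ast$, $\tau_{\leq h}C^\ast$ and $H^h$, the obstruction to the $h$-th extension lies in $\Ext^{h+1}(H^h,N)$. Here $\Ext$ is taken in the category of graded $\Lambda_4$-modules and degree preserving maps. It is enough to show that this group is zero for $h\neq2$, and is annihilated by $2$ for $h=2$.

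The trivial module $\Z$ has a free resolution whose $s$-th term is generated in quantum degree $-2s$, namely the tensor product of four copies of $\cdots\xrightarrow{X}A\xrightarrow{X}A$. The module $N$ lies in quantum degrees $2$ and $4$. So if $T$ is a finitely generated abelian group, viewed as a trivial module in quantum degree $q$, then
\begin{equation}\label{eq:vanish}
\Ext^s(T,N)=0\qquad\mbox{if $T$ is free and $q\leq2s$, or if $q\leq2s-2$.}
\end{equation}
The second case follows from the first by taking a free presentation of $T$. We apply this to the quotients of the filtration of $H^h$ by quantum degree.

If $h\neq2$, then by Lemma \ref{lem:facts}(2) the module $H^h$ lies in degrees at most $2h+2$, and is free abelian in degree $2h+2$. Thus $\Ext^{h+1}(H^h,N)=0$ by (\ref{eq:vanish}).

For $h=2$, the submodule of $H^2$ in degrees at most $4$ has vanishing $\Ext^3$ by (\ref{eq:vanish}). Let $Q$ be the quotient by this submodule. By Lemma \ref{lem:facts}(3), the class $v$ generates a submodule of $Q$ isomorphic to $\Lambda_4/\mm^2\{8\}$. Since $\mm^2\{8\}$ is free abelian and lies in degrees at most $4$, we get
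\[
\Ext^3(\Lambda_4/\mm^2\{8\},N)\cong\Ext^2(\mm^2\{8\},N)=0 .
\]
The quotient of $Q$ by this submodule is a trivial module in degree $6$. It is the sum of a free abelian group, which has vanishing $\Ext^3$ by (\ref{eq:vanish}), and a group of order at most $2$. By the long exact sequences, $\Ext^3(H^2,N)$ is annihilated by $2$.
\end{proof}

We can now find the ring of any triangle system in Khovanov cohomology, up to a controlled power of $2$.

\begin{theorem}\label{thm:rings}
There is a constant $c''$ with the following property. Let $R$ be the ring of a triangle system of size $S$ with $g\geq1$ triples. Then there exist a link $L$ with at most $c''S$ crossings, a bidegree $(i,j)$, and for all $d$ homomorphisms
\[
R_d\longrightarrow\HK^{i,j-2d}(L)\longrightarrow R_d
\]
whose composition is multiplication by $2^{g+1}$.
\end{theorem}

\begin{proof}
Draw the graph of the system with the minimal number of crossing points. We turn it into a graph $\Gamma$ as in Section \ref{sec:bands}.

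Every variable becomes a wire, and every triple becomes a copy of the block $K$ from Lemma \ref{lem:block}. Three basepoints of this block are used for the three edges at the triple. The fourth is joined to a new wire nearby, whose variable we call $Z_4$. This wire is also joined, by two edges of opposite signs, to a new block which is a circle with two basepoints. That block contributes the element $2Z_4$ to both $\mathcal{J}$ and $\mathcal{J}'$.

Every crossing point of the drawing becomes the second block of Example \ref{ex:unlink}. Whenever two blocks are now consecutive along an edge of the drawing, we insert a new wire between them. The resulting graph $\Gamma$ is planar and bipartite.

We are free to choose the signs of the edges. We choose them so that the relations from the crossing points identify the variable of each inserted wire with the variable at the end of its edge, and so that the element $\lambda$ for a triple $(Z_1,Z_2,Z_3)$ then becomes $Z_1+Z_2+Z_3+Z_4$. There are $O(S)$ blocks, of three fixed types, so $L=L_\Gamma$ has $O(S)$ crossings.

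Let $\alpha$ and $\beta$ be as in Lemma \ref{lem:glue}. The product of the weights is $2^g$. Modulo $\mathcal{J}$ we have $2Z_4=0$ and $Z_1+Z_2=-Z_3-Z_4$ for every triple. Doubling and squaring the second equation gives
\[
2(Z_1+Z_2+Z_3)=0\qquad\mbox{and}\qquad 2Z_1Z_2=2Z_3Z_4=0 .
\]
Hence $f\mapsto2f$ is a well-defined homomorphism $R_d\to(\Lambda/\mathcal{J})_d$.

In $R$, the relations of a triple imply that all products of two of $Z_1,Z_2,Z_3$ vanish. So setting every $Z_4$ equal to zero defines a ring homomorphism $\Lambda/\mathcal{J}'\to R$. Composing these two maps with $\alpha$ and $\beta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterate}]
To compensate for the power of $2$ in Theorem \ref{thm:rings} we add a coordinate $z$, and work with polynomial maps of $\Z^r\times\Z$. We use the following steps, in this order:
\begin{enumerate}
\item the map $(x,z)\mapsto(x,2)$;
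\item for $i=1,\ldots,n$, the set of maps $(x,z)\mapsto(P(x),z^2)$ with $P\in\mathcal{S}_i$;
\item $n_0$ times the map $(x,z)\mapsto(x,z^2)$;
\item the map $(x,z)\mapsto(zx_1,0,\ldots,0)$.
\end{enumerate}
This replaces every $m_w$ by $\zeta m_w$, where $\zeta=2^{2^{n+n_0}}$. By Lemma \ref{lem:system} there is a triangle system of size at most $c'(n+n_0+2)$ for which
\[
G'=\bigoplus_{w\,:\,m_w\neq0}\Z/\zeta m_w\Z
\]
is a direct summand of some $R_d$. The constant $c'$ depends only on $\mathcal{S}$, and not on $n_0$. We fix $n_0$ so that $2^{n+n_0}>c'(n+n_0+2)$ for all $n\geq1$.

Theorem \ref{thm:rings} gives a link $L$ with $O(n)$ crossings, a group $H=\HK^{i,j}(L)$, and homomorphisms $G'\to H\to G'$ whose composition is multiplication by $2^{g+1}$. By the choice of $n_0$, this number divides $\zeta$.

The odd parts of $G$ and $G'$ are isomorphic, and the composition is an automorphism of the odd part of $G'$. Hence the odd part of $G$ is a direct summand of $H$.

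The kernel of $G'\to H$ is annihilated by $\zeta$, so the image of this map surjects onto $\zeta G'\cong G$. Every quotient of a finite abelian group is isomorphic to one of its subgroups. Therefore $G$ embeds in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal{S}$ consist of the four maps which send $(x,y)\in\Z^2$ to
\[
(1,2y),\qquad(1,2y+1),\qquad(x^2,y),\qquad(x^2y,y).
\]
Following the binary expansion of $m$, the first two maps take us from $(0,0)$ to $(1,m)$ in $\lfloor\log m\rfloor+1$ steps. In each of $n'=\lfloor\log k\rfloor+1$ further steps we allow both of the last two maps. They send $(m^l,m)$ to $(m^{2l},m)$ and $(m^{2l+1},m)$. So the numbers $m_w$ are the powers $m^l$ with $0\leq l<2^{n'}$. Since $2^{n'}>k$, and the total number of steps is at most $3\log(mk)$, the result follows from Theorem \ref{thm:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
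Let $c$ be the constant of Theorem \ref{thm:main}. If $n\geq2c\log p$, that theorem gives $e_p(n)\geq\lfloor2^{n/2c}\rfloor$. With $k=1$ it shows that every prime up to $2^{n/c}$ is counted by $\pi(n)$. Together with Chebyshev's estimate for the number of primes, this gives both lower bounds.

For the upper bounds, consider a diagram with at most $n$ crossings. Components without crossings do not affect the orders of torsion elements, so we discard them. Then every smoothing has at most $2n$ circles, and the cochain complex has total rank at most $8^n$. In the standard basis, each column of a coboundary matrix has at most $2n$ non-zero entries, all equal to $\pm1$.

The torsion subgroup of $\HK^{i}$ is the torsion subgroup of the cokernel of the coboundary arriving in degree $i$. If this coboundary has rank $\rho_i$, the order of that subgroup divides every $\rho_i\times\rho_i$ minor. By Hadamard's inequality the order is at most $(2n)^{\rho_i/2}$. So the whole torsion subgroup has order at most $(2n)^{8^n}$. In particular $e_p(n)\leq8^n\log(2n)$, and the torsion of a single link involves at most $8^n\log(2n)$ primes.

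By the K\"unneth formula, $\pi(n)$ can be computed from connected diagrams alone. The number of connected diagrams with at most $n$ crossings is at most exponential in $n$ \cite{Tut}, and the upper bound for $\pi(n)$ follows.
\end{proof}

\begin{remark}
For an odd prime $p$, Theorem \ref{thm:main} gives links with $n$ crossings whose mod $p$ Bockstein spectral sequence has a non-zero differential on each of its first $2^{c_1n}$ pages. The Lee and Bar-Natan spectral sequences behave very differently. Their differentials raise the quantum degree by an amount which grows with the page, so they collapse after $O(n)$ pages.
\end{remark}

\begin{remark}
The variables in our construction are basepoint maps on the links $L_\Gamma$, and the number of components of these links grows with $n$. On a knot all basepoint maps agree up to sign, so a different mechanism would be needed there.
\end{remark}

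\begin{remark}
The doubly exponential orders which we have exhibited unconditionally are prime powers and other composite numbers. The largest prime counted by $\pi(n)$ is at least exponential and at most doubly exponential in $n$, and we cannot close this gap. However, Theorem \ref{thm:iterate} realizes $2^k-1$ with $O(\log k)$ crossings. So if there are infinitely many Mersenne primes, the largest prime is doubly exponential for infinitely many $n$.
\end{remark}

We expect that neither the additional components nor the Mersenne primes are needed.

\begin{conjecture}
There is a constant $c>0$ such that for all large $n$, some knot with at most $n$ crossings has $p$-torsion in its Khovanov cohomology for a prime $p\geq2^{2^{cn}}$.
\end{conjecture}

\end{document}
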